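# Quantum Membranes at Weak Coupling: The Phase Boundary of Cold Molecules or Rydberg Atoms with a Synthetic Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds, matching up to constant factors, on the phase boundary of a square array of polar molecules or Rydberg atoms with a periodic synthetic dimension. The synthetic dimension has an even number $R$ of sites and tunneling $J$, and the attractive exchange satisfies $|V|\le5J$. The controlling parameter is $g=R|V|/J$. For small $g$ the system is a gas at every temperature. For large $g$ the ground-state susceptibility diverges and the gap closes. The critical coupling is therefore $|V_c|\asymp J/R$, for both nearest-neighbor and untruncated $1/r^3$ exchange. For $1/r^3$ exchange and large $g$ we also prove long-range membrane order in infinite volume. The membrane has thickness $J/|V|$ up to logarithms, and it melts at $T_c\asymp (V^2/J)/\ln g$.

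## I. Introduction

Microwave-coupled internal levels of an atom or molecule can serve as the sites of an extra lattice direction [1,2]. Dipolar exchange acts locally along this direction and can bind a two-dimensional array into a sheet, called a quantum membrane [3]. A recent experiment probed such states through the quench dynamics of Rydberg arrays with five levels and $1/r^3$ exchange [4].

Sundar et al. solved the two-body problem and predicted that any attraction binds the array when the synthetic dimension is infinite [3,5]. Feng et al. simulated the nearest-neighbor model by quantum Monte Carlo (QMC) [6]. For $R=10$ and $L\le10$ they found a thermal transition line ending in a quantum critical point at $|V_c|\approx0.4J$. They left the $1/r^3$ interaction open. Later work followed the dependence on $R$ in mean-field theory [7] and in a classical analog [8].

Here we determine the scale of the phase boundary without approximation and uniformly in the array size. The bounds hold at arbitrarily weak coupling, where the membrane is many synthetic sites thick and far from any classical configuration. We obtain three results.

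1. Above a temperature of order $(V^2/J)/\ln(2+g)$ the system is a gas.
2. With $1/r^3$ exchange and large $g$, it has membrane order below a temperature of the same order.
3. For both interactions there is a quantum phase transition at $|V_c|\asymp J/R$.

The proofs do not use reflection positivity. They rest on a mirror symmetry of the synthetic ring, which gives a quantum version of Wolff's clusters [9] and a Griffiths-type positivity [10]. Our passage from one length scale to the next is modeled on Dyson's recursion [11]. The divergence of the susceptibility adapts a topological argument of Patrascioiu and Seiler and of Aizenman [12,13].

## II. Model and Methodology

One molecule occupies each site of an $L\times L$ torus, with $L$ a power of two and $N=L^2$. Its synthetic position, or height, is $h_x\in\mathbb Z_R$, with $R\ge4$ even. We write $r_{xy}$ for the distance between $h_x$ and $h_y$ along the ring. Define

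$$P_n=|n\rangle\langle n|,\quad e_n=|n+1\rangle\langle n|,\quad X_n=e_n+e_n^\dagger,\quad \Pi_n=P_n+P_{n+1}.$$

The Hamiltonian is

$$H=\sum_xK_x-\sum_{x<y}v_{xy}W_{xy},\qquad K=J\sum_n(\Pi_n-X_n),\qquad W=\sum_n(e_n\otimes e_n^\dagger+{\rm h.c.}).\tag{1}$$

Let $v=-V$, with $0<v\le5J$. The *nearest-neighbor model* has $v_{xy}=v$ on adjacent sites and is the model of Ref. [6] up to an additive constant. The *dipolar model* has $v_{xy}=v/|x-y|^3$, with the torus distance. In both, $\sum_yv_{xy}\le10v$. The natural scales are

$$\xi=J/v,\qquad \varepsilon=v^2/J,\qquad g=R/\xi .$$

With $\theta_x=2\pi h_x/R$, the order parameter of Ref. [6] is $M=N^{-1}\sum_xe^{i\theta_x}$. Let $G(y,t)=\langle\cos[\theta_0(0)-\theta_y(t)]\rangle$ in imaginary time. The structure factor and susceptibility are

$$S=N\langle|M|^2\rangle=\sum_yG(y,0),\qquad \chi=\sum_y\int_0^\beta G(y,t)\,dt .$$

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. Zero temperature means $\beta\to\infty$ at fixed $L$. We write $F(A)=-T\ln{\rm Tr}\,e^{-\beta A}$ and $A_\pm=\max(\pm A,0)$.

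Since $\langle\psi|K|\psi\rangle=J\sum_n|\psi(n+1)-\psi(n)|^2$, the one-dimensional Sobolev inequality gives, for $0<b\le R$,

$$\mathbf 1(h_x-h_y=n)\le C(1/b+bK_x/J),\qquad \pm W_{xy}\le\mathbf 1(r_{xy}=1).\tag{2}$$

A Hamiltonian is *admissible* if it arises from (1) by deleting bonds and adding at most one *tether* $J\,\mathbf 1(r_{xy}>w)$.

### A. World lines

The Dyson series of an admissible $H$ in the height basis has positive terms. It defines a probability $\mathbb P$ on world lines $h_x(t)$, which move by single hops and by pairwise exchanges. Each molecule jumps at mean rate at most $CJ$.

Every matrix satisfies $\|e^A\|_p\le\|e^{{\rm Re}A}\|_p$ in each Schatten norm [15]. With Hölder's inequality, this gives for any generator $\mathcal G(t)$

$$\Big\|{\rm Texp}\Big(-\int_0^\beta\mathcal G\,dt\Big)\Big\|_1\le\exp\Big(-\int_0^\beta F({\rm Re}\,\mathcal G(t))\,dt\Big).\tag{3}$$

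For example, take disjoint time intervals of length $\tau$, and let $H_k$ be $H$ with a set $\mathcal B_k$ of bonds deleted. Then

$$\mathbb P(\text{for all }k,\text{ no exchange on }\mathcal B_k\text{ in interval }k)\le e^{-\tau\sum_k[F(H_k)-F(H)]}.\tag{4}$$

A *cell* is a site together with an interval $[k\tau,(k+1)\tau]\subset[0,\beta]$. Its *range* is the largest displacement of its world line from the starting height.

**Lemma 1.** Let $H$ be admissible and $\lambda=\sqrt{J\tau}\ge1$. For $\sigma\ge1$, any $m$ given cells all have range at least $\sigma\lambda$ with probability at most $(Ce^{-c\sigma})^m$.

*Proof.* Weight each upward or downward jump of $x$ by $e^{\alpha_x^\pm(t)}$, with $|\alpha^\pm_x|\le1$. By (3), the mean of the total weight is at most

$$\exp\Big(CJ\sum_x\int\big[\,|\alpha_x^++\alpha_x^-|+(\alpha_x^+)^2+(\alpha_x^-)^2\big]dt\Big).$$

Bisect each cell repeatedly, down to generation $k_*=\lfloor\log_2\lambda^2\rfloor$. A range of $\sigma\lambda$ requires one of two witnesses:

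- an interval of generation $k\le k_*$ with net displacement at least $c\sigma\lambda2^{-k/4}$ in modulus;
- an interval of generation $k_*$ with at least $c\sigma\lambda2^{-k_*/4}$ jumps.

Choose one witness per cell. On it put $\alpha^+=-\alpha^-=\pm2^{k/2}/\lambda$ in the first case, and $\alpha^\pm=1$ in the second. Markov's inequality gives a factor $\exp(C-c\sigma2^{k/4})$ per cell. There are at most $3\cdot2^k$ witnesses of generation $k$, and summing over them proves the claim. ∎

### B. Mirror positivity

Pick any synthetic site and label it $0$. The *mirror basis* consists of $|0\rangle$, $|R/2\rangle$ and $(|n\rangle\pm|-n\rangle)/\sqrt2$ for $0<n<R/2$. An operator is *mirror-positive* if its entries in the product of these bases are nonnegative.

For $0\le n<R/2$ put $\bar n=-n-1$. The operators $d_n^\pm=e_n\pm e_{\bar n}^\dagger$ and $p_n=P_n-P_{-n}$ are mirror-positive. Moreover,

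$$W=\sum_{0\le n<R/2}\Big[\tfrac12(d_n^+\otimes d_n^{+\dagger}+{\rm h.c.})+O_n\Big],$$

$$O_n=\tfrac12(d_n^-\otimes d_n^{-\dagger}+{\rm h.c.})=\tfrac14(U_n\otimes U_n+Y_n\otimes Y_n),\tag{5}$$

where $U_n=X_n-X_{\bar n}$ and $Y_n=i(d_n^{-\dagger}-d_n^-)$.

The hopping $\sum_nX_n$ is mirror-positive. So is $\mathbf 1(r_{xy}\le w)$, because two heights on one half of the ring are at least as close as one is to the other's mirror image. Hence an admissible $H$ equals ${\rm const}-A$, with $A$ nonnegative in the height basis and in every mirror basis. Expanding the exponential gives the following principle.

**Comparison principle.** Replacing the entries of $A$, in any one of these bases, by entries of no larger modulus cannot lower $F$.

Mirror positivity also converts proximity into exchange energy. Fix $x\ne y$, $T\le J$ and $0<s\le1/J$. Let $H_0$ be $H$ without the terms involving $x$ or $y$, and set

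$$\rho_s=e^{-sH_0}e^{-(\beta-s)H}/{\rm Tr}\,e^{-\beta H},\qquad \Gamma=e^{-s(K_x+K_y)/2}.$$

Let $A$ act on $x,y$ and have nonnegative entries in the height basis. Let $\mathcal E$ be an event for $(h_x,h_y)$. Then

$$\langle A\rangle\ge e^{-1}\,{\rm Tr}(\Gamma A\Gamma\rho_s),\qquad {\rm Tr}(\mathbf 1_{\mathcal E}\rho_s)\ge\mathbb P(\mathcal E)-CJs.\tag{6}$$

The first bound follows from the entrywise inequality $e^{-sH/2}\ge e^{-Js/2}\Gamma e^{-sH_0/2}$. The second holds because $\rho_s$ includes all histories in which neither molecule jumps during a time $s$.

**Lemma 2.** If $H$ is admissible, $T\le J$, $w\ge1$ and $\mathbb P(r_{xy}\le w)\ge1/2$, then $\langle W_{xy}\rangle\ge c/w$.

*Proof.* Let $\mu(n)={\rm Tr}[\mathbf 1(h_y-h_x=n)\rho_s]$. The operator $\rho_s$ is mirror-positive and invariant under the symmetries of the ring. So, for $0\le n\le R/2-2$,

$$0\le{\rm Tr}[(p_1\otimes p_{n+1})\rho_s]=(2/R)[\mu(n)-\mu(n+2)].$$

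Thus $\mu$ is largest at $0$ or $\pm1$. Taking $Js$ to be a small constant in (6) gives $\mu(0)+\mu(1)\ge c/w$. One exchange and two hops can return a pair with $r_{xy}\le1$ to its initial state. Hence $\Gamma W\Gamma\ge c(Js)^2\mathbf 1(r_{xy}\le1)$ entrywise, and (6) finishes the proof. ∎

### C. Localization and binding

For a density matrix $\omega$, define the excess free energy

$$\mathcal F(\omega)=\omega(H)+T\,{\rm Tr}\,\omega\ln\omega-F(H)\ge0 .$$

It vanishes in the Gibbs state. By the variational principle,

$$F(H+A)\ge F(H)\quad\Longrightarrow\quad-\omega(A)\le\mathcal F(\omega)\ \text{ for all }\omega.\tag{7}$$

We use IMS localization [16]. Let $\zeta_1,\dots,\zeta_m$ be commuting Hermitian operators with $\sum\zeta_\alpha^2=1$. Write $\zeta_\alpha\omega\zeta_\alpha=\pi_\alpha\omega_\alpha$ with $\omega_\alpha$ normalized, and put $\mathcal I(A)=\|\sum\zeta_\alpha A\zeta_\alpha-A\|$. A unital channel does not lower entropy, and mixing $m$ states adds at most $\ln m$. Therefore

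$$\sum_\alpha\pi_\alpha\mathcal F(\omega_\alpha)\le\mathcal F(\omega)+T\ln m+\mathcal I(H).\tag{8}$$

In the joint eigenbasis of the $\zeta_\alpha$, the entries of $\sum\zeta_\alpha A\zeta_\alpha-A$ are those of $A$ times $-\frac12\sum_\alpha(\text{change of }\zeta_\alpha)^2$. Suppose the $\zeta_\alpha$ depend on the heights of $n$ molecules, and one hop or exchange moves the vector $(\zeta_\alpha)$ by at most $\delta$. Bounding row sums gives

$$\mathcal I(H)\le CJn\delta^2.\tag{9}$$

The same bound holds if the $\zeta_\alpha$ depend instead on a one-molecule observable with three eigenvalues, measured on $n$ sites. In that case $\delta$ bounds the change when two sites change their eigenvalues. To see this, split each term of $H$ into at most $81$ blocks using the local spectral projectors.

**Lemma 3.** Suppose $\omega(A)\le\omega(E)+\mathcal F(\omega)/\kappa$ for all $\omega$, with $E\ge0$. For $\vartheta>0$, let $\zeta_1,\zeta_2$ be the sine and cosine of $\frac\pi2\min(1,A_+/\vartheta)$. Then

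$$\omega(A_+)\le\vartheta+\omega(E)+\mathcal I(E)+[\mathcal F(\omega)+T+\mathcal I(H)]/\kappa .$$

*Proof.* We have $A_+\le\vartheta+\zeta_1A\zeta_1$. Apply the hypothesis to $\omega_1$, and then use (8). ∎

The next lemma says that tying two molecules together is cheap, whatever the other bonds do.

**Lemma 4.** Let $H'$ be admissible and untethered, and let $H''=H'+J\mathbf 1(r_{xy}>w)$ with $16\le w\le R/4$. Put $\eta=CJ/w^2+2T\ln(CR/w)$. Then, for every Hermitian $A$,

$$F(H'')\le F(H')+\eta,\qquad \mathbb P''(r_{xy}>w)\le\eta/J,\qquad F(H'-A)\le F(H')+\eta-\langle A\rangle''.$$

*Proof.* Cover the ring by at most $CR/w$ arcs of radius $w/2$ centered at even sites. Choose functions $\psi_i$ supported on these arcs, with $\sum\psi_i^2=1$, such that one step moves the vector $(\psi_i)$ by at most $C/w$. Apply (8) and (9) to the Gibbs state of $H'$ with the cutoffs $\psi_i(h_x)\psi_j(h_y)$. Some localized state has $\mathcal F\le\eta$. Thus, for two arc indicators $I$ and $I'$,

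$$F(H'-J\,I\otimes I')\le F(H')+\eta-J .$$

The centers are even, so a mirror through a site exchanges the two arcs. Orient the ring so that $I$ is centered in $[0,R/2]$. The even and odd parts of $I$ are then mirror-positive, and $I'$ is their difference. By the comparison principle, replacing $I'$ by $I$ does not raise $F$. Since $I\otimes I\le\mathbf 1(r_{xy}\le w)$, the first claim follows. The other two follow by using the Gibbs state of $H''$ as a trial state for $H'$ and for $H'-A$. ∎

Take $w=A_0\xi$ and $A=vW_{xy}$. Lemmas 2 and 4 show that adding a bond of strength $v$ lowers $F$ by at least $c\varepsilon/A_0-C\varepsilon/A_0^2-2T\ln(Cg)$. Fixing $A_0$ large gives the following.

**Corollary 5.** If $g\ge C$ and $T\le c\varepsilon/\ln g$, deleting a nearest-neighbor bond from an untethered admissible Hamiltonian raises $F$ by at least $c\varepsilon$.

## III. Results

### A. Thermal Phase Transition

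We begin on the gas side.

**Theorem 1.** In either model, if $T\ge C\varepsilon/\ln(2+g)$ and $T\ge J/R^2$, then $S\le C$ and $\chi\le CR^2/J$ for all $L$.

The proof needs a bound on connected histories. Let $\mathcal T$ be a tree on $n\ge2$ sites, and let $H_{\mathcal T}$ be (1) restricted to those sites. Let $Z_{\mathcal T}$ be the part of $e^{-\tau H_{\mathcal T}}$ in which every bond of $\mathcal T$ carries an exchange. Put $z(\tau)={\rm Tr}\,e^{-\tau K}$, which is comparable to $1+R/(1+\sqrt{J\tau})$.

**Lemma 6.** For $\tau\le2R^2/J$,

$$\|Z_{\mathcal T}\|_1\le z(\tau)^nq^{n-1}\prod_x\deg(x)!\prod_{xy\in\mathcal T}\frac{v_{xy}}v,\qquad q=Ce^{C\tau\varepsilon}\sqrt{\tau\varepsilon}\,\min\Big(1,\frac{1+\sqrt{\tau\varepsilon}}g\Big).$$

*Proof.* Root the tree, and let $\nu_x$ be the number of children of $x$. Give each tree bond $e$ a flag $f_e\in\{0,1\}$ that is raised at its first exchange. Change the amplitude of that exchange to $v'=\sqrt{J/\tau}$. This extracts a factor $\prod_ev_e/v'$, and $v/v'=\sqrt{\tau\varepsilon}$.

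Next insert an exponential weight in the manner of Davies [17]. Let $\lambda=1+\sqrt{J\tau}$. For a bond $e$ with parent $x$, let $\kappa_e=1/(\lambda\nu_x)$. Define

$$\Phi(t)=\sum_e\kappa_e\,r_e(t)\,[t/\tau-f_e(t)].$$

This vanishes at $t=0$ and $t=\tau$ on every contributing history. The weights are therefore unchanged if we add the potential $\Psi=\sum_e\kappa_er_e/\tau$ and multiply each transition by $e^{-\Delta\Phi}$. Call the resulting generator $\mathcal G(t)$.

A hop has $|\Delta\Phi|\le2/\lambda$, and its reverse gets the inverse factor. In ${\rm Re}\,\mathcal G$ its amplitude is $J\cosh\Delta\Phi\le J+C/\tau$. Exchanges get bounded factors, and we estimate them by (2) with $b=\min(R,cJ/(v+v'))$. For the flag-raising exchange on a tree bond we use the child's kinetic energy. Using also $J/R^2\le2/\tau$, we find

$${\rm Re}\,\mathcal G(t)\ge\tfrac12\sum_xK_x+\Psi-Cn(\varepsilon+1/\tau).$$

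Now apply (3) with $\beta=\tau$. The flags contribute $2^{n-1}$. The Golden–Thompson inequality gives

$${\rm Tr}\,e^{-\tau(\frac12\sum K_x+\Psi)}\le z(\tau/2)^n\prod_e\min\Big(1,\frac C{\kappa_eR}\Big).$$

The lemma follows from $z(\tau/2)\le Cz(\tau)$, $\lambda/R\le C(1+\sqrt{\tau\varepsilon})/g$ and $\nu^\nu\le e^\nu\nu!$. ∎

We also need a standard count. Suppose the bond weights at each vertex of a graph sum to at most $12$. Then the trees with $n$ vertices through a given root satisfy

$$\sum_{\mathcal T}\prod_x\deg(x)!\prod_{e\in\mathcal T}{\rm weight}(e)\le96^n.\tag{10}$$

Indeed, $\deg(x)!\le2^{\nu_x}\nu_x!$, the factors $\nu_x!$ count orderings of children, and there are at most $4^n$ plane trees.

*Proof of Theorem 1.* Join two sites if they exchange during $[0,\beta]$. Each cluster can be translated along the ring independently, so $S$ is at most the mean size of the cluster of the origin.

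Deleting all bonds that touch a set of $n$ sites can only lower the partition function. Hence that set is a cluster with probability at most $\sum_{\mathcal T}\|Z_{\mathcal T}\|_1/z(\beta)^n$, where the sum is over its spanning trees. If $\beta\varepsilon\le c\ln(2+g)$ with $c$ small, then $q$ is small uniformly in $g$. Equation (10) gives $S\le C$. Finally, $\chi\le\beta S$. ∎

In the dipolar model this temperature scale is sharp.

**Theorem 2.** In the dipolar model, let $g\ge C$ and $T\le c\varepsilon/\ln g$. Put $D=\xi(\ln g)^5$. Then

$$\limsup_{L\to\infty}\frac1{N^2}\sum_{x,y}\mathbb P(r_{xy}>D)\le Cg^{-1/6},\qquad \liminf_{L\to\infty}\langle|M|^2\rangle\ge1-Cg^{-1/6}.$$

*Proof.* A *block* is an aligned dyadic square. We write $A^B$ for the average of a one-molecule operator over a block $B$. We first bind blocks whose side is a large power of $g$. We then show that the overlap of the height profile with its mirror image stays small on all larger scales.

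We will use two a priori bounds. The uniform product state shows $F(H)\le0$, and (2) gives $H\ge\frac12\sum K_x-C\varepsilon N$. Hence $\frac14\langle K_x\rangle\le C\varepsilon+T\ln z(\beta/4)$, where $z(\beta/4)\le Cg$. Using (2) again,

$$\langle K_x\rangle\le C\varepsilon,\qquad \mathbb P(h_x-h_y=n)\le C/\xi\quad(x\neq y).\tag{11}$$

**Step 1: blocks of side at most $g^{120}$.** Level-$j$ blocks have side $\ell_j=2^{k_j}$, where $k_0=0$ and $k_{j+1}=\lfloor5k_j/4\rfloor+1$. We only need levels with $\ell_j\le2g^{150}$. Two level-$j$ blocks are *siblings* if they lie in the same block of level $j+1$. Their total coupling is at least $cv\ell_j^4/\ell_{j+1}^3\ge cv\ell_j^{1/4}$.

Let $\gamma=c_1\varepsilon$, with $c_1$ a small constant. We prove the following claim by induction on $j$.

> If an untethered admissible Hamiltonian contains all bonds within the union of two level-$j$ siblings, then deleting the bonds between the siblings raises $F$ by at least $\gamma$.

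Assume the claim below level $j$. Let $H'$ be untethered and contain all bonds within a level-$j$ block $B$. Add to it at most one tether with $\eta\le\gamma/2$. By Lemma 4, deleting the bonds between lower-level siblings in $B$ still costs at least $\gamma/2$.

Take $1\le\sigma\le\beta\gamma$ and $\tau=\sigma/\gamma$. By (4) and Lemma 1, the following holds except with probability $C\ell_j^4e^{-c\sigma}$: every sibling pair in $B$ exchanges during $[0,\tau]$, and every range in $B$ is below $\sigma\sqrt{J\tau}$. Siblings that exchange visit a common height, so the diameter of the visited heights at most doubles at each level. Therefore

$$\mathbb P\Big(\max_{x,y\in B}r_{xy}>2^{j+1}\sigma^{3/2}\sqrt{J/\gamma}\Big)\le C\ell_j^4e^{-c\sigma}.\tag{12}$$

Choose $\sigma_j=C_1\ln(2\ell_j)$, and let $w_j$ be the corresponding length in (12). For $C_1$ large, the right side is at most $1/8$, and the term $CJ/w_j^2$ in $\eta$ is at most $\gamma/4$. For $g$ large and $T\le c\varepsilon/\ln g$, we also have $\eta\le\gamma/2$, $\sigma_j\le\beta\gamma$ and $16\le w_j\le R/4$.

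Now let $B,B'$ be level-$j$ siblings, and let $H'$ lack the bonds between them. Tether one site of $B$ to one site of $B'$ with length $w_j$. By (12) and Lemma 4, every pair $x\in B$, $y\in B'$ then has $r_{xy}\le3w_j$ with probability at least $1/2$. By Lemmas 2 and 4, restoring the bonds lowers $F(H')$ by at least

$$\frac{cv\ell_j^{1/4}}{w_j}-\frac\gamma2=\frac{c\,\ell_j^{1/4}}{2^{j+1}\sigma_j^{3/2}}\sqrt{\varepsilon\gamma}-\frac\gamma2 .$$

Since $k_j\ge(5/4)^{j-1}$ for $j\ge1$, the prefactor is bounded below independently of $j$ and $c_1$. For small $c_1$ the gain is at least $\gamma$, which closes the induction.

Finally use (12) with $\sigma=C\ln g$, noting that $2^j\le C(\ln g)^{3.2}$. Every block of side at most $g^{120}$ satisfies

$$\mathbb P\big(\max_{x,y\in B}r_{xy}>D/10\big)\le g^{-2}.\tag{13}$$

**Step 2: reaching side $R^7$.** Let $\ell^*$ be the least power of two that is at least $R^7$. Let $I^*$ be the set of integers in $[D/4,R/2-D/4]$. We show that blocks of side $\ell^*$ satisfy

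$$\sum_{a\in I^*}\big\langle\min(\Pi_a^B,\Pi_{\bar a}^B)\big\rangle\le Cg^{-2}.\tag{14}$$

If $\xi<g^{16}$, then $\ell^*\le g^{120}$, and (14) follows from (13). So assume $\xi\ge g^{16}$.

We use an elementary recursion. Let $Q_\pm$ be commuting one-molecule observables, and let $f=Q_+-Q_-$. Four real numbers obey

$$\sum_i|f_i|-\Big|\sum_if_i\Big|\le2\Big[\sum_{i<j}(f_if_j)_-\Big]^{1/2}.$$

Also $2\min(Q_+^B,Q_-^B)=Q_+^B+Q_-^B-|f^B|$. So doubling the side of $B$ increases $\langle\min(Q_+^B,Q_-^B)\rangle$ by at most

$$C\max_{B\neq B'}\big\langle(f^Bf^{B'})_-\big\rangle^{1/2},\tag{15}$$

where $B,B'$ are quadrants of the larger block.

If the quadrants have side $\ell$, every coupling between them is at least $cv/\ell^3$. Let $O=\sum_n\varphi(n)O_n$ with $0\le\varphi\le1$, and let $O^{BB'}$ be its average over pairs $x\in B$, $y\in B'$. By (5), adding $cv\ell\,O^{BB'}$ to $H$ only removes mirror-positive terms. The comparison principle and (7) give

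$$-\omega(O^{BB'})\le C\mathcal F(\omega)/(v\ell).\tag{16}$$

At side $\ell\ge g^{48}$, let $b$ be the least power of two that is at least $\max(2,\xi\ell^{-1/4})$, and put $u=b/\xi$. For an integer $a\in[D/8,R/2-D/8]$, choose

$$\varphi(n)=(1-|n-a|/b)_+,\qquad Q_\pm=u^{-1}\sum_n\varphi(n)P_{\pm n}.$$

We compare $O$ with $f\otimes f$. Let $\mathcal Q$ be the union of the four squares $\pm h_x,\pm h_y\in[a-b,a+b]$. Let $\mathcal D$ be the quadratic form that sums $|\psi(h)-\psi(h')|^2$ over the lattice edges within these squares.

The forms $(\xi^2/b)O$ and $f\otimes f$ agree on wave functions that are constant on each square. Both equal $\xi^2\sum\pm|\psi|^2$, summed over the four squares with the product of the two signs. For a general $\psi$, subtract its mean on each square. By Poincaré's inequality, the remainder has squared norm at most $Cb^2\mathcal D$ on each square. Applying the one-dimensional Sobolev inequality row by row, it has squared norm at most $Cb\mathcal D$ on the diagonals that enter $O$. Cauchy–Schwarz then gives

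$$(\xi^2/b)\,O-f\otimes f\le E:=C\xi^2\big(u^{1/2}b^{-2}\mathbf 1_{\mathcal Q}+u^{-1/2}\mathcal D\big).\tag{17}$$

By (11) and translation invariance along the ring, $\langle\mathbf 1_{\mathcal Q}\rangle\le Cb^2/(R\xi)$ and $\langle\mathcal D\rangle\le Cb/(R\xi^2)$. Hence $\langle E\rangle\le Cu^{1/2}$.

Equations (16) and (17) verify the hypothesis of Lemma 3 for $A=-f^Bf^{B'}$, with $E$ averaged over pairs and $\kappa=cu\varepsilon\ell$. Take $\vartheta=\ell^{-1/8}$. One hop or exchange changes the cutoffs by at most $\delta=C/(\xi u^3\ell^2\vartheta)$. Since $u\ge\ell^{-1/4}$,

$$\mathcal I(H)\le CJ\ell^2\delta^2\le C\varepsilon,\qquad \mathcal I(E)\le C\xi^2u^{-1/2}\delta^2\le C\ell^{-2}.$$

Lemma 3 in the Gibbs state yields

$$\big\langle(f^Bf^{B'})_-\big\rangle\le C(\ell^{-1/8}+\xi^{-1/2}).\tag{18}$$

Now follow the overlap

$$\Omega_\ell=\xi^{-1}\sum_{a\in I_\ell}\langle\min(Q_+^B,Q_-^B)\rangle .$$

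Start at the first dyadic $\ell\ge g^{48}$, with $I_\ell=[D/8,R/2-D/8]$. There $\Omega_\ell\le g^{-2}$ by (13).

When $b$ is halved, the old $Q_\pm$ at $a$ is the average of the new ones at $a-b$, $a$, $a+b$, with weights $\frac14,\frac12,\frac14$. The minimum is concave, so $\Omega_\ell$ does not increase if we also shorten $I_\ell$ by the new $b$ at each end. The total shortening is less than $D/8$.

By (15) and (18), the doublings up to $\ell^*$ add at most $Cg(g^{-3}+\xi^{-1/4}\ln R)\le Cg^{-2}$. At $\ell^*$ we have $b=2$, so $Q_+\ge\xi\Pi_a/4$ and $Q_-\ge\xi\Pi_{\bar a}/4$. This proves (14).

**Step 3: all larger blocks.** The error $\xi^{-1/2}$ in (18) cannot be summed over infinitely many scales. We therefore switch to $Q_+=X_a$, $Q_-=X_{\bar a}$ and $f=U_a$, with $a\in I^*$. The operators $X_a,X_{\bar a},\Pi_a,\Pi_{\bar a}$ commute, and $|X_n|=\Pi_n$. So (14) also holds with $X$ in place of $\Pi$.

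Let $B$ have side $\ell$. For the molecules in $B$, consider two changes of the hopping:

- delete it on the link $(n,n+1)$;
- multiply it on the links $a$ and $\bar a$ by opposite phases $e^{\pm i/\ell}$.

The first adds $J\ell^2X_n^B$ to $H$. The second adds $\pm J\ell^2\sin(1/\ell)Y_a^B$ and a term of norm at most $CJ$. By the comparison principle, neither lowers $F$. Equation (7) gives $\omega(A)\le(C/\ell)[1+\mathcal F(\omega)/J]$ for $A=-X_n^B$ and for $A=\pm Y_a^B$.

Apply Lemma 3 with $\vartheta=1/\ell$. Here $\delta=C/\ell$ and $\mathcal I(H)\le CJ$, so

$$\omega\big((X_n^B)_-\big)+\omega\big(|Y_a^B|\big)\le(C/\ell)[1+\mathcal F(\omega)/J].\tag{19}$$

Use (16) with $O=O_a$, the identity (5), and $Y_a^BY_a^{B'}\le|Y_a^B|$. This gives

$$-\omega(U_a^BU_a^{B'})\le(C/\ell)[1+\mathcal F(\omega)/v].$$

Lemma 3, again with $\vartheta=1/\ell$, yields $\langle(U_a^BU_a^{B'})_-\rangle\le C\xi/\ell$.

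Summed over $a$ and over all $\ell\ge\ell^*$, the increments (15) total at most $CR(\xi/\ell^*)^{1/2}\le Cg^{-2}$. For the whole array $\Lambda$ we obtain

$$\sum_{a\in I^*}\big\langle\min(X_a^\Lambda,X_{\bar a}^\Lambda)\big\rangle\le Cg^{-2}.\tag{20}$$

**Step 4: returning to heights.** Let $\sum'$ run over the pairs of links $(n,n')=(m+a,m+\bar a)$, with $m\in\mathbb Z_R$ and $a\in I^*$. Drop the superscript $\Lambda$, and put $t=g^{1/2}/\xi$. Distinguishing whether $\max(|X_n|,|X_{n'}|)$ exceeds $t$ gives

$$X_nX_{n'}\le t\big[\min(X_n,X_{n'})+2(X_n)_-+2(X_{n'})_-\big]+t^{-1}\Pi_n\Pi_{n'}(\Pi_n+\Pi_{n'}).$$

We have $\sum_n\Pi_n=2$, and (11) gives $\sum_n\langle\Pi_n^2\rangle\le C/\xi+C/N$. With (19), (20) and translation invariance along the ring,

$$\sum\nolimits'\langle X_n^\Lambda X_{n'}^\Lambda\rangle\le CtRg^{-2}+C/(t\xi)+o(1)\le Cg^{-1/2}+o(1)\qquad(L\to\infty).$$

Up to $o(1)$, the left side is the average of $\langle A_{xy}\rangle$ over $x\ne y$, where $A=\sum'X_n\otimes X_{n'}$.

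Any two heights more than $D$ apart lie on some pair of links in $\sum'$. Thus $\Gamma A\Gamma\ge c(Js)^2\mathbf 1(r_{xy}>D)$ entrywise, and (6) gives

$$\mathbb P(r_{xy}>D)\le CJs+C(Js)^{-2}\langle A_{xy}\rangle .$$

Choosing $Js=g^{-1/6}$ proves the first claim of the theorem. The second follows because $D/R=(\ln g)^5/g$. ∎

By (11), $\mathbb P(r_{xy}\le w)\le C(w+1)/\xi$. The thickness of the membrane therefore lies between $c\xi$ and $\xi(\ln g)^5$.

### B. Quantum Phase Transition

We now vary the coupling at low temperature. This subsection applies to both models.

**Theorem 3.**

(a) If $g\le c$, then $S\le C$ and $\chi\le CR^2/J$ for every $L$ and every $T\ge0$.

(b) If $g\ge C$ and $T=0$, then $\chi\ge(c/\varepsilon)\ln\ln L$ for large $L$. The gap above the ground state tends to zero as $L\to\infty$.

*Proof of (a).* If $\beta<R^2/J$, then $\beta\varepsilon<g^2$ and Theorem 1 applies. Otherwise divide $[0,\beta]$ into slabs of a common length $\tau\in[R^2/J,2R^2/J]$.

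Let $\delta_0=10^{-6}$, and let $P_{\rm u}$ project onto the uniform state. Since $z(\tau)-1\le2\sum_{k\ge1}e^{-16k^2}<\delta_0$, we can write

$$e^{-\tau K}=(1-\delta_0)P_{\rm u}+\varrho ,$$

where $\varrho$ has nonnegative entries and $\|\varrho\|_1\le2\delta_0$. Make this split in every cell without an exchange. Call the cells carrying the first term *reset*, and all other cells *active*.

Link two active cells if they share an exchange or are consecutive on one site. A reset kernel does not depend on the heights, so each cluster can be translated along the ring independently. Thus $\sum_{y,k}G(y,k\tau)$ is at most one plus twice the mean size of the cluster attached to $h_0(0)$.

Compare a given cluster of $m$ cells with the same configuration in which those cells are reset. This bounds its probability by $(1-\delta_0)^{-m}$ times the trace of a product over slabs. In each slab the cluster splits into pieces connected by exchanges. The slab operator is the tensor product of their propagators, with $P_{\rm u}$ on the other sites. We bound the trace by the product of trace norms.

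A single cell contributes at most $2\delta_0$. Larger pieces obey Lemma 6 with $z\le2$ and $q\le Cg$. For $q\le\delta_0^2$ they also contribute at most $2\delta_0$ per cell, times their tree factors.

Join the trees of the pieces into one space-time tree by time-like bonds of weight one. By (10), clusters of $m$ cells through a given cell have total probability at most $(96\cdot3\delta_0)^m$. Hence $\sum_{y,k}G(y,k\tau)\le C$.

The term $k=0$ bounds $S$. The function $\sum_yG(y,t)$ is a positive combination of exponentials and so is convex on $[0,\beta]$. The trapezoid rule gives $\chi\le C\tau$. ∎

*Proof of (b).* Remove from the world lines all times at which the height is $0$ or $R/2$. Join the remaining segments whenever they take part in the same exchange. Each resulting cluster lies on one half of the ring.

Reflecting one cluster preserves the weight of the history. This includes exchanges on the link $(0,1)$, which pass an excursion from one molecule to another. Averaging over these reflections gives

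$$\tfrac12G(y,t)=\big\langle|\sin\theta_0(0)|\,|\sin\theta_y(t)|\,\mathbf 1(\text{same cluster})\big\rangle\ge0.\tag{21}$$

The same identity holds for the mirror through $\lfloor R/4\rfloor$, with the angles shifted accordingly.

Take cells of duration $\tau=A_0/\varepsilon$, and let $\beta$ be large. A cell is *bad* if its range is at least $R/100$, or if one of its four nearest-neighbor bonds has no exchange in its slab. By Lemma 1, (4) and Corollary 5, any $m$ given cells are all bad with probability at most

$$2^m\big[(Ce^{-cg/\sqrt{A_0}})^{m/2}+4^me^{-cA_0m/4}\big].$$

Choosing $A_0$ large and then $g$ large makes this at most $\delta^m$, for any prescribed $\delta>0$.

Color a cell black if the $3\times3\times3$ cube around it contains a bad cell. Any $m$ given cells are black with probability at most $(27\delta^{1/27})^m$. Color each remaining cell red if its initial height has $|\sin\theta|\ge1/\sqrt2$, and blue otherwise.

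Around a cell that is not black, all 27 cells are linked by exchanges and time continuity. Their heights stay within $8R/100+2\le R/10$ of the central initial height. A red path therefore lies in one cluster of the first mirror, with $|\sin\theta|\ge c$ throughout. A blue path does the same for the second mirror.

We use Gale's three-dimensional Hex theorem [14]. If the cells of a cube receive three colors, one assigned to each axis, then some color has a path joining the two faces normal to its axis. Consecutive cells of the path are at $\ell^\infty$ distance one. Repeating a layer extends the theorem to rectangular boxes.

Apply it to a box of $\ell\times\ell\times n_\ell$ cells, with $n_\ell=\lceil\ln(2\ell^2)\rceil$, assigning black to the time axis. For small $\delta$, a black crossing has probability at most $\ell^2(26\cdot27\delta^{1/27})^{n_\ell}\le1/2$. So one of the other two colors crosses its spatial direction with probability at least $1/4$.

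Such a path contains at least $\ell^2/16$ pairs of cells that are at least $\ell/2$ apart in space. Sum (21) over all pairs of points in the box with that separation. For $\ell\le L/2$, translation invariance gives

$$\ell^2n_\ell\tau\sum_{\ell/2\le|y|_\infty<\ell}\int_0^\beta G(y,t)\,dt\ge c\,\ell^2\tau^2 .$$

Each dyadic shell thus contributes at least $c\tau/\ln\ell$ to $\chi$. Summing over shells and letting $\beta\to\infty$ proves the bound on $\chi$.

At finite $L$ the ground state is unique and symmetric, by the Perron–Frobenius theorem. Let $\Delta$ be the gap. The spectral representation of $\chi$ gives

$$\chi\le\Delta^{-2}N\langle[M^\dagger,[H,M]]\rangle\le CJ/(R\Delta)^2,$$

since each hop or exchange changes $M$ by at most $C/(RN)$. Hence $\Delta\to0$. ∎

### C. Phase Diagram

Define $|V_c|$ as the infimum of the couplings at which the ground-state susceptibility is unbounded in $L$. For both models and all sufficiently large even $R$, Theorem 3 gives

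$$c\,\frac JR\le|V_c|\le C\,\frac JR.\tag{22}$$

For the dipolar model, define $T_c$ as the supremum of the temperatures with $\liminf_L\langle|M|^2\rangle>0$. For $CJ/R\le|V|\le5J$, Theorems 1 and 2 give

$$c\,\frac{V^2/J}{\ln(R|V|/J)}\le T_c\le C\,\frac{V^2/J}{\ln(R|V|/J)}.\tag{23}$$

The condition $T\ge J/R^2=\varepsilon/g^2$ in Theorem 1 is automatic here. By Theorem 2 at $T=0$, the coupling at which long-range order first appears in the dipolar model also obeys (22).

These scales have a simple interpretation. A molecule gains energy of order $\varepsilon$ by binding within a length $\xi$, and it gives up entropy of order $\ln(R/\xi)$. Binding stops when $\xi$ becomes comparable to the ring. The QMC critical point of Ref. [6] corresponds to $g\approx4$.

## IV. Discussion and conclusions

We have proved that the model of Ref. [6] has a quantum phase transition for every sufficiently large even $R$, at a coupling of order $J/R$. For the full dipolar interaction we have also proved membrane order and located the melting line up to constant factors. The vanishing of $V_c$ and $T_c$ at large $R$ was anticipated by two-body, mean-field and one-dimensional calculations [3,5,7]. Equations (22) and (23) establish it, with its rate, for the infinite two-dimensional array.

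The results have limits.

- The constants are not evaluated, so the statements for large $g$ do not certify the particular case $R=10$.
- In the nearest-neighbor model we prove that the gas ends, through a divergent susceptibility and a closing gap. We do not prove long-range order there, or a lower bound on $T_c$.
- We do not determine the order or universality class of the transitions, and we do not exclude intermediate phases between our upper and lower bounds.
- The mirror argument requires an even, periodic synthetic dimension and attractive exchange.

For experiments, (22) and (23) describe a tradeoff. Adding synthetic sites lowers the exchange needed for order in proportion to $1/R$. At fixed exchange, it lowers the melting temperature only logarithmically.

## References

[1] T. Ozawa and H. M. Price, Nat. Rev. Phys. **1**, 349 (2019).

[2] S. K. Kanungo et al., Nat. Commun. **13**, 972 (2022).

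[3] B. Sundar, B. Gadway, and K. R. A. Hazzard, Sci. Rep. **8**, 3422 (2018).

[4] M. A. Krebs et al., arXiv:2612.15348 (2026).

[5] B. Sundar, M. Thibodeau, Z. Wang, B. Gadway, and K. R. A. Hazzard, Phys. Rev. A **99**, 013624 (2019).

[6] C. Feng, H. Manetsch, V. G. Rousseau, K. R. A. Hazzard, and R. Scalettar, Phys. Rev. A **105**, 063320 (2022); arXiv:2202.08540.

[7] S. Dasgupta, C. Feng, B. Gadway, R. T. Scalettar, and K. R. A. Hazzard, Phys. Rev. A **109**, 063322 (2024).

[8] M. Cohen et al., arXiv:2212.07017 (2022).

[9] U. Wolff, Phys. Rev. Lett. **62**, 361 (1989).

[10] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[11] F. J. Dyson, Commun. Math. Phys. **12**, 91 (1969).

[12] A. Patrascioiu and E. Seiler, J. Stat. Phys. **69**, 573 (1992).

[13] M. Aizenman, J. Stat. Phys. **77**, 351 (1994).

[14] D. Gale, Amer. Math. Monthly **86**, 818 (1979).

[15] R. Bhatia, *Matrix Analysis* (Springer, 1997), Theorem IX.3.1.

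[16] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Sec. 3.1.

[17] E. B. Davies, Amer. J. Math. **109**, 319 (1987).
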